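\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\curl}{curl}
\newcommand{\e}{\varepsilon}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\M}{\mathbb M}
\newcommand{\X}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\wh}{\widehat}

\title{Large deviations for stochastic two-dimensional second grade fluids:
optimal topology and rough initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
We prove a large deviation principle for stochastic second grade fluids in the
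norm of the state space $H^3$, two derivatives above the energy norm in which
it was known. The principle extends to initial data whose potential vorticity
is in $L^p$, $1\le p<\infty$, or is a finite measure. For data of finite energy
it holds generically, but it can fail for a datum that belongs to $W^{s,1}$
for every $s<3$.

\section{Introduction}

This paper studies the small noise asymptotics of an incompressible fluid of
second grade in a bounded connected open set $\OO\subset\R^2$ of class $C^3$,
which need not be simply connected. For $\alpha>0$ and $\nu\ge0$, the velocity
$u^\e$ and the modified pressure $\mathfrak P^\e$ satisfy
\begin{equation}\label{eq}
\begin{split}
&d(u^\e-\alpha\Delta u^\e)+\big(-\nu\Delta u^\e
 +\curl(u^\e-\alpha\Delta u^\e)\times u^\e+\nabla\mathfrak P^\e\big)dt\\
&\qquad=F(u^\e,t)dt+\sqrt\e\,G(u^\e,t)dW\qquad\text{in }\OO\times(0,T],
\end{split}
\end{equation}
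together with
\begin{equation}
\operatorname{div}u^\e=0,\qquad u^\e|_{\partial\OO}=0,\qquad u^\e(0)=u_0.
\end{equation}
Here $W=(W_k)_{k\ge1}$ is a sequence of independent Brownian motions on a
stochastic basis $(\Omega,\mathcal F,\{\mathcal F_t\},P)$ with the usual
conditions.

Second grade fluids are a basic model of viscoelastic flow \cite{DF}. The case
$\nu=0$ is known as the Euler-$\alpha$ system. The energy controls the $H^1$
norm, while the classical theory \cite{CO,CG} takes place in the space
$\W\subset H^3$ of fields whose \emph{potential vorticity}
$q(u)=\curl(u-\alpha\Delta u)$ is square integrable. For the deterministic
Euler-$\alpha$ system, Busuioc and Iftimie \cite{BI} treated $q(u_0)\in L^p$,
$1<p<\infty$, in multiply connected domains. When $q(u_0)$ is a measure, Oliver
and Shkoller \cite{OS} proved well-posedness in the plane, and existence in the
half-plane was obtained in \cite{BILN}.

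Razafimandimby and Sango \cite{RS} solved \eqref{eq} for $u_0\in\W$, finitely
many Brownian motions, and Lipschitz coefficients vanishing at zero. In that
setting Zhai and Zhang \cite{ZZ} proved a large deviation principle in
$C([0,T];\V)$, where $\V\subset H^1$ is the energy space. The later results on
moderate deviations \cite{ZZZ1} and on L\'evy noise \cite{ZZZ2} also use the
energy norm. Butori and Luongo \cite{BL} proved a principle in $C([0,T];L^2)$
for a different problem, the inviscid limit with additive noise.

The theorem of \cite{ZZ} thus assumes two more derivatives than it controls.
We close this gap on the side of the topology and determine how far the
assumption on the datum can be lowered in the scale $W^{s,1}$.
\begin{itemize}
\item Under the hypotheses of \cite{ZZ}, and under weaker ones, the principle
holds in $C([0,T];\W)$ with the norm topology. More generally, if
$q(u_0)\in L^p$, $1\le p<\infty$, it holds with the potential vorticity measured
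in $L^p$. Only $p>2$ requires smoother coefficients
(Theorem \ref{main}(i)).
\item If $q(u_0)$ is a finite measure, as for point vortices and vortex sheets,
the equation is well posed and the principle holds in $C([0,T];W^{2,r})$ for
all $1<r<2$ (Theorems \ref{wp} and \ref{main}(ii)). This covers every
$u_0\in\V\cap W^{3,1}$.
\item The principle in $C([0,T];\V)$ holds for a dense $G_\delta$ set of
$u_0\in\V$ (Theorem \ref{generic}). It fails, for suitable linear
coefficients, at a datum lying in $W^{s,1}$ for all $s<3$
(Theorem \ref{counter}).
\end{itemize}

The equation does not regularize, so the compactness argument of \cite{ZZ}
cannot reach the norm of $\W$. We keep the weak convergence method of
Budhiraja and Dupuis \cite{BD}, but represent the potential vorticity along
particle paths, as is classical for the Euler equations \cite{MP}. The flow
acts isometrically on $L^p$, and this turns convergence of velocities in $\V$
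into norm convergence of potential vorticities. For measure data the velocity
is not Lipschitz, and we use an estimate in the manner of Yudovich \cite{Y}.

Section 2 contains the deterministic estimates. In Section 3 we state the
hypotheses and construct the solutions. The large deviation results are stated
and proved in Section 4.

\section{Preliminaries}

Lebesgue and Sobolev spaces, scalar or vector valued, are taken over $\OO$
unless another set is shown. Let $\mathcal C$ be the space of divergence free
fields in $C_c^\infty(\OO)$, and let $\V$ be its closure in $H^1$, with
\[
(u,v)_\V=(u,v)+\alpha(\nabla u,\nabla v),\qquad (u,v)=\int_\OO u\cdot v\,dx.
\]
Elements of $\V$ are extended by zero to $\R^2$. We write
$a^\perp=(-a_2,a_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and
$\curl u=\partial_1u_2-\partial_2u_1$, so that the nonlinear term in
\eqref{eq} is $q(u)u^\perp$. With $q(u)$ understood in $\mathcal D'(\OO)$, set
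\begin{align*}
\W_p&=\{u\in\V:\ q(u)\in L^p\},&
 \|u\|_{\W_p}&=\|u\|_\V+\|q(u)\|_{L^p},\quad 1\le p<\infty,\\
\M&=\{u\in\V:\ q(u)\text{ is a finite measure}\},&
 \|u\|_\M&=\|u\|_\V+|q(u)|(\OO),
\end{align*}
and $\W=\W_2$. The norms of $\M$ and $\W$ are lower semicontinuous on $\V$.

The space $\X=\V\cap W^{1,4}$ is separable and reflexive. It embeds into
$C_0(\OO)$, and $\mathcal C$ is dense in it \cite[Section III.4]{Galdi}. We use
the Gelfand triple $\X\subset\V\subset\X^*$, in which
\begin{equation}\label{interp}
\|w\|_\V^2\le\|w\|_\X\|w\|_{\X^*}.
\end{equation}
For a path $u$ in a normed space $\mathbb Y$ we put
$\|u\|_{\mathbb Y,T}=\sup_{t\le T}\|u(t)\|_{\mathbb Y}$.

For $v\in L^r$, $1<r<\infty$, define $\wh v\in\V$ by
$(\wh v,\phi)_\V=(v,\phi)$ for all $\phi\in\V$. Cattabriga's estimate for the
Stokes system \cite[Section IV.6]{Galdi} gives
\begin{equation}\label{stokes}
\|\wh v\|_{W^{k+2,r}}\le C_r\|v\|_{W^{k,r}},\qquad k=0,1.
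\end{equation}
For $k=0$ the constant is bounded on $4/3\le r\le2$, by the Riesz--Thorin
theorem. Talenti's value of the Sobolev constant \cite{Tal}, together with an
extension operator, gives
\begin{equation}\label{sob}
\|f\|_{L^\rho}\le C\sqrt\rho\,\|f\|_{W^{1,r(\rho)}},\qquad
\frac1{r(\rho)}=\frac12+\frac1\rho,\quad\rho\ge4,
\end{equation}
with $C$ independent of $\rho$.

Fix an open disc $D\supset\overline\OO$, and let $\mathcal M(D)$ be the space of
finite signed measures on $D$. Each $\phi\in\V$ equals $\nabla^\perp\psi_\phi$
for a unique $\psi_\phi\in H_0^2(D)\subset C(\overline D)$. For
$\mu\in\mathcal M(D)$ define $K\mu\in\V$ by
\[
(K\mu,\phi)_\V=-\int_D\psi_\phi\,d\mu,\qquad\phi\in\V.
\]
The mass that $\mu$ gives to the holes of $\OO$ plays the role of the
circulations in \cite{BI}.

\begin{lem}\label{K}
We have $q(K\mu)=\mu|_\OO$. In particular, $K$ is bounded from $\mathcal M(D)$
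to $\M$ and from $L^p(D)$ to $\W_p$. There is a linear map $\Lambda$, bounded
from $\M$ to $\mathcal M(D)$ and from $\W_p$ to $L^p(D)$, such that
$K\Lambda u=u$.
\end{lem}

\begin{proof}
For the first claim take $\phi=\nabla^\perp\zeta$ with
$\zeta\in C_c^\infty(\OO)$. Let $O_1,\dots,O_J$ be the bounded components of
$\R^2\setminus\OO$. Choose $\chi_j\in C_c^\infty(D)$ equal to $1$ near $O_j$ and
to $0$ near all other components, and set
\[
\Lambda u=q(u)-\sum_{j=1}^J\Big((u,\nabla^\perp\chi_j)_\V
 +\int_\OO\chi_j\,dq(u)\Big)\frac{\mathbf 1_{O_j}}{|O_j|}.
\]
Then $(u,\nabla^\perp\zeta)_\V=-\int\zeta\,d\Lambda u$ for $\zeta=\chi_j$ and
for $\zeta\in C_c^\infty(\OO)$. If $\phi\in\mathcal C$, then $\psi_\phi$ is a
linear combination of such functions. Hence $K\Lambda u=u$.
\end{proof}

\begin{lem}\label{reg}
For $u\in\M$ and $\rho\ge4$,
\begin{equation}\label{regest}
\|u\|_{W^{2,r(\rho)}}\le C\sqrt\rho\,\|u\|_\M,\qquad
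\|\nabla u\|_{L^\rho}\le C\rho\|u\|_\M.
\end{equation}
Closed balls of $\M$ are compact in $W^{2,r}$ for $1<r<2$. For $1<p<\infty$ we
have $\W_p=\V\cap W^{3,p}$, with equivalent norms.
\end{lem}

\begin{proof}
Let $k(x)=x^\perp/(2\pi|x|^2)$ and $v=k*\Lambda u$. Since $\curl v=\Lambda u$,
Lemma \ref{K} gives $u=\wh v$. On a fixed disc the $L^{r}$ norm of $k$ is at most
$C(2-r)^{-1/r}$, which is at most $C\sqrt\rho$ for $r=r(\rho)$. So
\eqref{regest} follows from Young's inequality, \eqref{stokes} and
\eqref{sob}. By the Riesz--Kolmogorov theorem, convolution with
$k\in L^r_{\rm loc}$ is compact from $\mathcal M(D)$ to $L^r$. Together with
\eqref{stokes} and lower semicontinuity, this proves the second claim. The last
one follows from the Calder\'on--Zygmund inequality and \eqref{stokes}.
\end{proof}

By compactness and the Sobolev embeddings we obtain the following fact.
\begin{itemize}
\item[\textbf{(U)}] On each ball of $\M$, the distances of $\V$, $W^{2,r}$
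$(1<r<2)$, $W^{1,p}$ $(2\le p<\infty)$ and $C_0(\OO)$ are uniformly equivalent.
\end{itemize}

Define the bounded bilinear map $\wh B:\M\times C_0(\OO)\to\X^*$ by
\[
\langle\wh B(u,v),\phi\rangle=\int_\OO v^\perp\cdot\phi\,dq(u).
\]
It is antisymmetric in $(v,\phi)$. Therefore, for $u^1,u^2\in\M$ and
$w=u^1-u^2$,
\begin{equation}\label{diff}
\langle\wh B(u^1,u^1)-\wh B(u^2,u^2),w\rangle=-\langle\wh B(w,w),u^2\rangle.
\end{equation}
Let $\varpi(y)=y\log(e+1/y)$, with $\varpi(0)=0$. This function is increasing
and concave, $\varpi(y)\ge y$, and $\int_0^1dy/\varpi(y)=\infty$. We shall use
Osgood's lemma in this form: if bounded measurable functions $m_n\ge0$ satisfy
$m_n(t)\le\delta_n+C\int_0^t\varpi(m_n)ds$ and $\delta_n\to0$, then $m_n\to0$
uniformly on $[0,T]$.

\begin{lem}\label{B}
For $u,w\in\M$,
\begin{equation}\label{Bform}
\langle\wh B(w,w),u\rangle=\int_\OO\curl w\,\Big(w^\perp\cdot(u-\alpha\Delta u)
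 -2\alpha\sum_{i=1}^2\partial_iw^\perp\cdot\partial_iu\Big)dx.
\end{equation}
Moreover,
\begin{align}
|\langle\wh B(w,w),u\rangle|&\le C\|u\|_\W\|w\|_\V^2
 &&\text{if }u\in\W,\label{BW}\\
|\langle\wh B(w,w),u\rangle|&\le C_R\,\varpi(\|w\|_\V^2)
 &&\text{if }\|u\|_\M,\|w\|_\M\le R.\label{BM}
\end{align}
\end{lem}

\begin{proof}
Put $\omega=\curl w\in W^{1,4/3}\subset L^4$ and $\zeta=w^\perp\cdot u$. Then
$\zeta\in W^{2,4/3}$, and both $\zeta$ and $\nabla\zeta$ have zero trace. So
$\zeta$ is a limit of test functions in $W^{2,4/3}$, hence also uniformly, and
\[
\int\zeta\,dq(w)=\int\omega(\zeta-\alpha\Delta\zeta)\,dx.
\]
Expand $\Delta\zeta$. Since $\Delta w^\perp=-\nabla\omega$, the term containing
$\Delta w$ is $\frac\alpha2\int u\cdot\nabla(\omega^2)$. It vanishes, because
$\omega^2\in W^{1,1}$ and $u\in\V\cap L^\infty$. This proves \eqref{Bform}, and
the classical bound \eqref{BW} follows from
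$H^3\subset W^{2,4}\cap W^{1,\infty}$.

For \eqref{BM} let $y=\|w\|_\V^2>0$, $\rho\ge8$ and $1/m=1/2-2/\rho$. By
interpolation and \eqref{regest},
\[
\|\nabla w\|_{L^m}\le\|\nabla w\|_{L^2}^{1-8/\rho}\|\nabla w\|_{L^4}^{8/\rho}
\le C_R\,y^{1/2-4/\rho}.
\]
By H\"older's inequality, \eqref{sob} and \eqref{regest}, the absolute value of
\eqref{Bform} is at most
\[
C\|\nabla w\|_{L^m}\big(\|w\|_{L^\rho}\|u\|_{W^{2,r(\rho)}}
 +\|\nabla w\|_{L^2}\|\nabla u\|_{L^\rho}\big)\le C_R\,\rho\,y^{1-4/\rho}.
\]
Now take $\rho=8\log(e+1/y)$, for which $y^{-4/\rho}\le\sqrt e$.
\end{proof}

Let $\PP_R=\{b\in C([0,T];\V):\|b\|_{\M,T}\le R\}$. This is a closed subset of
$C([0,T];\V)$, and we give it the induced metric. Put $\PP=\bigcup_R\PP_R$.

\begin{lem}\label{flow}
For $b\in\PP$, the equation $\partial_t\xi_t=b(t,\xi_t)$, $\xi_0={\rm id}$,
defines a unique flow $\xi^b_t$ of area preserving homeomorphisms of
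$\overline D$. The maps $(b,t)\mapsto(\xi_t^b)^{\pm1}$ are continuous from
$\PP_R\times[0,T]$ to $C(\overline D;\R^2)$. The push-forward
$\mathcal T_t^b$ by $\xi_t^b$ is an isometry of $\mathcal M(D)$ and of $L^p(D)$.
For $1\le p<\infty$, the maps $(b,t,f)\mapsto(\mathcal T_t^b)^{\pm1}f$ are
continuous from $\PP_R\times[0,T]\times L^p(D)$ to $L^p(D)$.
\end{lem}

\begin{proof}
By (U), $b$ is continuous on $[0,T]\times\R^2$, and convergence in $\PP_R$
implies uniform convergence. Morrey's inequality and \eqref{regest} give
$|b(t,x)-b(t,y)|\le CR\rho|x-y|^{1-2/\rho}$ for all $\rho\ge4$. Taking
$\rho=4\log(e+1/|x-y|)$, we get the bound $CR\,\varpi(|x-y|)$. Existence,
uniqueness and continuous dependence, forward and backward in time, now follow
from Peano's theorem and Osgood's lemma. The flow preserves area because it is
the uniform limit of the flows of the mollifications of $b$.

For functions, $(\mathcal T_t^b)^{\pm1}f=f\circ(\xi_t^b)^{\mp1}$. The last claim
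is therefore clear for fixed $f\in C(\overline D)$. It extends to $L^p(D)$ by
density, since the operators are isometries.
\end{proof}

\section{Hypotheses and Well-posedness}

Let $F:\V\times[0,T]\to H^1$ and $G=(G_k):\V\times[0,T]\to\ell^2(H^1)$ be
measurable. We write $G\,dW=\sum_kG_k\,dW_k$, and $Gh=\sum_kG_kh_k$ for
$h\in\ell^2$. In the first two conditions below, $t\in[0,T]$, $u\in\V$ and $R>0$
are arbitrary, and $\|u_1\|_\V,\|u_2\|_\V\le R$.
\begin{itemize}
\item[\textbf{(F)}] $(F(u,t),u)\le C(1+\|u\|_\V^2)$ and
$\|\wh F(u_1,t)-\wh F(u_2,t)\|_\V\le C_R\|u_1-u_2\|_\V$.
\item[\textbf{(G)}] $\|\wh G(u,t)\|_{\ell^2(\V)}\le C(1+\|u\|_\V)$ and
$\|\wh G(u_1,t)-\wh G(u_2,t)\|_{\ell^2(\V)}\le C_R\|u_1-u_2\|_\V$.
\item[\textbf{(R$_p$)}] $F$ and $G$ map $(\V\cap W^{1,p})\times[0,T]$ measurably
into $W^{1,p}$ and $\ell^2(W^{1,p})$. These maps are continuous in the first
variable and bounded on bounded sets.
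\end{itemize}
\emph{We always assume} (F), (G) \emph{and} (R$_2$). Condition (R$_p$) with
$p>2$ is used only where stated. In \cite{RS,ZZ}, $F$ and finitely many $G_k$
are Lipschitz from $\V$ to $\V$, uniformly in $t$, and vanish at $0$. This
implies our standing assumptions.

Let $S_N=\{h\in L^2(0,T;\ell^2):\int_0^T|h|^2dt\le N\}$, which is compact and
metrizable in the weak topology. Let $\mathcal A_N$ be the set of predictable
processes with paths in $S_N$. Put $\kappa=\nu/\alpha$ and
$F_\kappa(u,t)=\kappa u+F(u,t)$. Since
$\nu(\nabla u,\nabla\phi)=\kappa(u,\phi)_\V-\kappa(u,\phi)$, equation \eqref{eq}
is the case $h=0$ of
\begin{equation}\label{ctrl}
du+\big(\kappa u+\wh B(u,u)\big)dt
=\big(\wh{F_\kappa}(u,t)+\wh G(u,t)h\big)dt+\sqrt\e\,\wh G(u,t)dW,
\qquad u(0)=u_0.
\end{equation}
Throughout, $\e\in[0,1]$, $h\in\mathcal A_N$ for some $N$, and initial values are
deterministic. We often omit the time variable in the coefficients.

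\begin{dfn}
A process is \emph{regular} if it is adapted and its paths lie in $\PP$. A
\emph{solution} is a regular process that satisfies the integrated form of
\eqref{ctrl} in $\X^*$. A \emph{finite energy solution} is an adapted process
with paths in $C([0,T];\V)$ that satisfies \eqref{ctrl} when tested against
$\mathcal C$, the nonlinear term being defined by \eqref{Bform}.
\end{dfn}

By density, a regular finite energy solution is a solution. This applies in
particular to the solutions of \cite{RS,ZZ}.

Fix an extension operator $\mathfrak e$ that is bounded from $W^{1,p}$ to
$W_0^{1,p}(D)$ for every $p<\infty$. Then $K\curl\mathfrak ev=\wh v$. For
$b\in\PP$ set
\[
f^b(s)=e^{\kappa s}\big(\curl\mathfrak eF_\kappa(b(s),s)\big)\circ\xi_s^b,
\qquad
g^b(s)=e^{\kappa s}\big(\curl\mathfrak eG(b(s),s)\big)\circ\xi_s^b.
\]
Property (U), Lemma \ref{flow} and dominated convergence give the following.
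\begin{itemize}
\item[\textbf{(C)}] Assume (R$_p$), $p\ge2$. Then $(f^b(s),g^b(s))$ is bounded in
$L^p(D)\times\ell^2(L^p(D))$, uniformly in $b\in\PP_R$ and $s\le T$. The map
$b\mapsto(f^b,g^b)$ is continuous from $\PP_R$ to
$L^2\big(0,T;L^p(D)\times\ell^2(L^p(D))\big)$.
\end{itemize}
For $2\le p<\infty$, stochastic integrals in $L^p(D)$ have continuous paths, and
\begin{equation}\label{bdg}
E\sup_{t\le T}\Big\|\int_0^tg\,dW\Big\|_{L^p(D)}^2
\le C_pE\int_0^T\|g\|^2_{\ell^2(L^p(D))}dt;
\end{equation}
see \cite{On}. Given $u_0\in\M$ and a regular process $b$, define
\begin{equation}\label{lag}
\begin{split}
Y^b(t)&=\int_0^t(f^b+g^bh)ds+\sqrt\e\int_0^tg^b\,dW,\\
\Psi(b)(t)&=e^{-\kappa t}K\mathcal T_t^b\big(\Lambda u_0+Y^b(t)\big).
\end{split}
\end{equation}

\begin{thm}\label{wp}
For every $u_0\in\M$, equation \eqref{ctrl} has a unique solution
$u=u^{\e,h}_{u_0}$, and $u=\Psi(u)$. If $u_0\in\W_p$, $1\le p<\infty$, and
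{\rm(R$_{p\vee2}$)} holds, then the paths of $u$ lie in $C([0,T];\W_p)$.
\end{thm}

The proof rests on two lemmas.

\begin{lem}\label{lin}
If $b$ is regular, then $u=\Psi(b)$ is regular, $u(0)=u_0$, and
\[
du+\big(\kappa u+\wh B(u,b)\big)dt
=\big(\wh{F_\kappa}(b)+\wh G(b)h\big)dt+\sqrt\e\,\wh G(b)dW.
\]
\end{lem}

\begin{proof}
For $\phi\in\V$ we have
\begin{equation}\label{tested}
(u(t),\phi)_\V=-e^{-\kappa t}
 \big\langle\Lambda u_0+Y^b(t),\psi_\phi\circ\xi_t^b\big\rangle.
\end{equation}
So $u$ is adapted and weakly continuous in $\V$. Each path stays in a ball of
$\M$, which is compact in $\V$, and is therefore continuous.

If $\phi\in\X$, then $\psi_\phi\in C^1(\overline D)$. The adapted process
$\psi_\phi\circ\xi_t^b$ is then continuously differentiable in
$C(\overline D)$, with derivative
$(b\cdot\nabla\psi_\phi)\circ\xi_t^b=(b^\perp\cdot\phi)\circ\xi_t^b$. Apply the
product rule to \eqref{tested}. By Lemma \ref{K}, this derivative contributes
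$-\langle\wh B(u,b),\phi\rangle dt$. The factor $e^{-\kappa t}$ contributes
$-\kappa(u,\phi)_\V dt$. The differential of $Y^b$ gives the right-hand side,
because $\xi_t^b$ preserves area and $K\curl\mathfrak ev=\wh v$.
\end{proof}

\begin{lem}\label{stab}
Fix $N$, and let $\e_n\in[0,1]$ and $h_n\in\mathcal A_N$. For $i=1,2$, let $u_n^i$
be a regular process that satisfies the equation in \eqref{ctrl} for
$(\e_n,h_n)$, with progressively measurable error terms
$a_n^i\,dt+\sigma_n^i\,dW$ added on the right. Suppose that
$\|u_n^1(0)-u_n^2(0)\|_\V\to0$ and that one of the following holds.
\begin{itemize}
\item[\rm(a)] The variables $\|u_n^i\|_{\M,T}$ are bounded in probability, and
$r_n(T)\to0$ in probability, where
$r_n(t)=\sum_i\int_0^t\big(\|a_n^i\|_{\X^*}^2+\|\sigma_n^i\|^2_{\ell^2(\V)}\big)ds$.
\item[\rm(b)] The errors vanish, and the variables
$\|u_n^1\|_{\V,T}+\|u_n^2\|_{\W,T}$ are bounded in probability.
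\end{itemize}
Then $\|u_n^1-u_n^2\|_{\V,T}\to0$ in probability.
\end{lem}

\begin{proof}
Assume (a), and fix $R$ larger than the $\M$ norms of the initial values. Let
$\tau_n$ be the minimum of $T$ and the first time at which $r_n>1$ or
$\max_i\|u_n^i\|_\M>R$. By lower semicontinuity it is a stopping time, and
$\|u^i_n\|_\M\le R$ on $[0,\tau_n]$. Also $Er_n(\tau_n)\to0$.

Apply It\^o's formula in the triple $\X\subset\V\subset\X^*$
\cite[Theorem 4.2.5]{LR} to $y_n=\|u_n^1-u_n^2\|_\V^2$. By \eqref{diff},
\eqref{BM}, (F) and (G), on $[0,\tau_n]$ the process $y_n$ is a martingale plus
the integral of a drift bounded above by
\[
C_R\varpi(y_n)+C_R|h_n|y_n
 +C_R\sum_i\big(\|a_n^i\|_{\X^*}+\|\sigma_n^i\|_{\ell^2(\V)}^2\big).
\]
Let $z_n(t)=y_n(t)\exp(-C_R\int_0^t|h_n|ds)$. Then $cy_n\le z_n\le y_n$ with
$c=\exp(-C_R\sqrt{NT})$, and $\varpi(y_n)\le\varpi(z_n)/c$ by concavity. Hence
there are numbers $\delta_n\to0$ such that, for every stopping time
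$\tau\le\tau_n$,
\begin{equation}\label{z}
Ez_n(\tau)\le\delta_n+CE\int_0^\tau\varpi(z_n)ds.
\end{equation}
By Jensen's inequality, $m_n(t)=Ez_n(t\wedge\tau_n)$ satisfies
$m_n(t)\le\delta_n+C\int_0^t\varpi(m_n)ds$. So $m_n\to0$ uniformly. Now use
\eqref{z} again, stopping when $z_n$ first reaches $\eta>0$:
\[
\eta\,P\Big(\sup_{t\le\tau_n}z_n(t)\ge\eta\Big)
\le\delta_n+CT\varpi\big(\sup_tm_n(t)\big)\longrightarrow0.
\]
Since $\limsup_nP(\tau_n<T)\to0$ as $R\to\infty$, the claim follows.

In case (b), It\^o's formula still holds for each $n$ by localization. We stop
when $\|u_n^1\|_\V+\|u_n^2\|_\W>R$, and use \eqref{BW} in place of \eqref{BM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wp}]
Lemma \ref{stab}(a), applied to constant sequences, gives uniqueness. Its proof
also shows that two regular processes which solve \eqref{ctrl} up to a stopping
time agree up to that time.

\emph{Step 1.} Suppose that $F_\kappa$ and $G$ are bounded in $H^1$ and
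$\ell^2(H^1)$. Working successively on intervals of length $1/n$, define
regular processes by
\[
u_n=\Psi(b_n),\qquad b_n(t)=u_n\big((t-1/n)^+\big),
\]
starting from $b_n=u_0$ on $[0,1/n]$. By \eqref{bdg} and \eqref{lag},
$Z_n=\|u_n\|_{\M,T}$ satisfies $\sup_nEZ_n^2<\infty$. Since
$\|\wh B(u_n,b_n)\|_{\X^*}\le CZ_n^2$, Lemma \ref{lin} gives
$E\|u_n(t)-u_n(s)\|_{\X^*}\le C|t-s|^{1/2}$. By \eqref{interp} and the
Cauchy--Schwarz inequality,
\begin{equation}\label{delay}
E\|u_n(t)-b_n(t)\|_\V\le Cn^{-1/4}.
\end{equation}
The process $u_n$ satisfies \eqref{ctrl} with the errors
\begin{align*}
a_n&=\wh B(u_n,u_n-b_n)+\wh{F_\kappa}(b_n)-\wh{F_\kappa}(u_n)
 +\big(\wh G(b_n)-\wh G(u_n)\big)h,\\
\sigma_n&=\sqrt\e\big(\wh G(b_n)-\wh G(u_n)\big).
\end{align*}
The quantity
$\mathbf 1_{\{Z_n\le R\}}(\|a_n\|^2_{\X^*}+\|\sigma_n\|^2_{\ell^2(\V)})$ is at
most $C_R(1+|h|^2)$. By \eqref{delay} and (U), it tends to zero in
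$P\otimes dt$ measure, hence in $L^1(P\otimes dt)$. So Lemma \ref{stab}(a)
applies to any two subsequences of $(u_n)$.

It follows that $u_n$, and with it $b_n$, converges in probability in
$C([0,T];\V)$ to an adapted process $u$. By Fatou's lemma
$E\|u\|^2_{\M,T}<\infty$, so $u$ is regular. The paths of $b_n$ and $u$ lie in
$\PP_R$ outside an event of probability at most $C/R^2$. By Lemma \ref{flow}
and (C), we therefore have $\xi^{b_n}\to\xi^u$ uniformly and $Y^{b_n}\to Y^u$ in
$C([0,T];L^2(D))$, both in probability. Passing to the limit in \eqref{tested}
gives $u=\Psi(u)$. By Lemma \ref{lin}, $u$ is a solution.

\emph{Step 2.} In general, compose $F_\kappa$ and $G$ with the radial retraction
of $\V$ onto its ball of radius $R>\|u_0\|_\V$. Step 1 yields a process $u_R$
which solves \eqref{ctrl} until the first time $\theta_R$ at which
$\|u_R\|_\V=R$. These processes are consistent by local uniqueness. Before
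$\theta_R$, the drift of $\|u_R\|_\V^2$ is
\[
-2\nu\|\nabla u_R\|_{L^2}^2+2(F(u_R),u_R)+2(\wh G(u_R)h,u_R)_\V
 +\e\|\wh G(u_R)\|^2_{\ell^2(\V)}.
\]
This is at most $C(1+|h|)(1+\|u_R\|_\V^2)$, with $C$ independent of $R$. Thus
$(1+\|u_R(t)\|_\V^2)\exp(-C\int_0^t(1+|h|)ds)$, stopped at $\theta_R$, is a
supermartingale, and
\begin{equation}\label{energy}
P(\theta_R\le T)\le C_N(1+\|u_0\|_\V^2)R^{-2}.
\end{equation}
Letting $R\to\infty$ we obtain a solution on $[0,T]$. The identity $u=\Psi(u)$
holds up to each $\theta_R$, hence on $[0,T]$.

Finally, under (R$_{p\vee2}$) the process $Y^u$ is continuous in
$L^{p\vee2}(D)$. If $u_0\in\W_p$, then Lemmas \ref{K} and \ref{flow} show that
$\Psi(u)$ is continuous in $\W_p$.
\end{proof}

\section{Large Deviation Principle}

Let $(\mathcal E,\varrho)$ be a complete separable metric space.

\begin{dfn}
A \emph{rate function} is a map $I:\mathcal E\to[0,\infty]$ with compact
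sublevel sets. Random elements $X^\e$ of $\mathcal E$ satisfy the \emph{large
deviation principle} with rate function $I$ if, for every Borel set $A$,
\[
-\inf_{A^\circ}I\le\liminf_{\e\to0}\e\log P(X^\e\in A)
\le\limsup_{\e\to0}\e\log P(X^\e\in A)\le-\inf_{\overline A}I.
\]
\end{dfn}

We use the criterion of \cite{BD,BDM} in the form given by Matoussi, Sabbagh and
Zhang \cite{MSZ}.

\begin{thm}[\cite{BD,BDM,MSZ}]\label{BD}
Let $\Gamma^\e:C([0,T];\R^{\mathbb N})\to\mathcal E$, $\e>0$, be measurable, and
let $\Gamma^0:L^2(0,T;\ell^2)\to\mathcal E$. Suppose that for every $N$:
\begin{itemize}
\item[\rm(a)] for any $h^\e\in\mathcal A_N$,
$\varrho\big(\Gamma^\e(W+\e^{-1/2}\int_0^\cdot h^\e ds),\Gamma^0(h^\e)\big)\to0$
in probability as $\e\to0$;
\item[\rm(b)] $\Gamma^0$ is continuous on $S_N$.
\end{itemize}
Then $\Gamma^\e(W)$ satisfies the large deviation principle with rate function
$v\mapsto\inf\{\frac12\int_0^T|h|^2dt:\Gamma^0(h)=v\}$.
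\end{thm}

\subsection{Main Results}

For deterministic $h$, the path $u^{0,h}_{u_0}$ solves the skeleton equation of
\cite{ZZ}. With $\inf\emptyset=\infty$, set
\begin{equation}\label{rate}
I_{u_0}(v)=\inf\Big\{\frac12\int_0^T|h|^2dt:\
 h\in L^2(0,T;\ell^2),\ u^{0,h}_{u_0}=v\Big\}.
\end{equation}

\begin{thm}\label{main}
Assume {\rm(F)}, {\rm(G)} and {\rm(R$_2$)}. Let $u^\e$ be the solution of
\eqref{eq} with initial value $u_0^\e\in\M$.
\begin{itemize}
\item[\rm(i)] Let $1\le p<\infty$, and if $p>2$ assume also {\rm(R$_p$)}. If
$u_0^\e\to u_0$ in $\W_p$, then $\{u^\e\}$ satisfies the large deviation
principle on $C([0,T];\W_p)$ with rate function $I_{u_0}$.
\item[\rm(ii)] If $\{u_0^\e\}$ is bounded in $\M$ and $u_0^\e\to u_0$ in $\V$, then
the same holds on $C([0,T];\V\cap W^{2,r})$ for every $1<r<2$, and hence on
$C([0,T];\V)$.
\end{itemize}
\end{thm}

For $p=2$ and $u_0^\e=u_0$, part (i) is the main theorem of \cite{ZZ} with $H^3$
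in place of $H^1$. Remark \ref{sharp} shows that the topologies are optimal.
The next two theorems concern data that merely have finite energy.

\begin{thm}\label{generic}
Assume {\rm(F)}, {\rm(G)} and {\rm(R$_2$)}. There is a dense $G_\delta$ set
$\mathbb G\subset\V$ such that the following holds for every $u_0\in\mathbb G$.
For all $\e$ and $h$, as $v\in\M$ tends to $u_0$ in $\V$, the processes
$u_v^{\e,h}$ converge in probability in $C([0,T];\V)$ to a finite energy
solution $u^{\e,h}_{u_0}$ of \eqref{ctrl}. The family $\{u^{\e,0}_{u_0}\}$
satisfies the large deviation principle on $C([0,T];\V)$ with rate function
\eqref{rate}. So does $\{u^{\e,0}_{u_0^\e}\}$, whenever $u_0^\e\in\M$ and
$u_0^\e\to u_0$ in $\V$.
\end{thm}

\begin{thm}\label{counter}
Let $\OO,\alpha,\nu,T$ be arbitrary, and let the noise be one Brownian motion.
There are bounded linear operators $F,G:\V\to\V$, with $G\ne0$, and a datum
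$u_0\in\V\cap\bigcap_{s<3}W^{s,1}$ with the following properties.
\begin{itemize}
\item[\rm(i)] For $\e=0$ and $h=0$, equation \eqref{ctrl} has two distinct finite
energy solutions $u^{(1)},u^{(2)}$, both continuous in $W^{s,1}$ for all $s<3$.
Moreover, $u^\e=u^{(1)}$ is a finite energy solution of \eqref{eq} for every
$\e$. This family violates the large deviation lower bound near the zero cost
path $u^{(2)}$.
\item[\rm(ii)] There are $u_0^\e\in\mathcal C$, converging to $u_0$ in $\V$ and in
$W^{s,1}$ for all $s<3$, whose solutions do not satisfy the large deviation
principle on $C([0,T];\V)$ with any rate function.
\end{itemize}
\end{thm}

These coefficients satisfy the hypotheses of \cite{ZZ}. Since
$\V\cap W^{3,1}\subset\W_1$, Theorems \ref{main} and \ref{counter} show that $s=3$
is the exact threshold in the scale $W^{s,1}$. The datum of
Theorem \ref{counter} also lies in $H^s$ for every $s<2$. We do not decide
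whether the principle holds for all data in $H^s$ when $2\le s<3$. Our example
uses a force that depends on the solution, so it also leaves open the case
$F=0$.

\subsection{Proof of Theorem \ref{main}}

By Theorem \ref{wp} and the Yamada--Watanabe argument, $u^\e=\Gamma^\e(W)$ for a
measurable map $\Gamma^\e$ with values in the relevant path space. Girsanov's
theorem and uniqueness give
\begin{equation}\label{girs}
\Gamma^\e\Big(W+\e^{-1/2}\int_0^\cdot h\,ds\Big)=u^{\e,h}_{u_0^\e},
\qquad h\in\mathcal A_N.
\end{equation}
In both parts of the theorem $u_0\in\M$. Put $\Gamma^0(h)=u^{0,h}_{u_0}$ for
deterministic $h$. The same identity then holds for $h\in\mathcal A_N$, because
for $\e=0$ the equation is solved path by path. We begin with an a priori
estimate.

\begin{lem}\label{apriori}
Let $\mathbb Y$ be $\V$, $\M$ or $\W$, and let $\mathcal B\subset\M$ be bounded in
$\mathbb Y$. For each $N$, the variables $\|u_v^{\e,h}\|_{\mathbb Y,T}$ are
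bounded in probability, uniformly in $v\in\mathcal B$, $\e\in[0,1]$ and
$h\in\mathcal A_N$.
\end{lem}

\begin{proof}
For $\V$ this is \eqref{energy}. In the other two cases, $u=\Psi(u)$ gives
\[
\|u\|_{\mathbb Y,T}\le C\big(\|v\|_{\mathbb Y}+\|Y^u\|_{L^2(D),T}\big).
\]
By (R$_2$) and \eqref{bdg},
$E\sup_{t\le T\wedge\theta_R}\|Y^u(t)\|^2_{L^2(D)}\le C_{R,N}$. Combine this with
\eqref{energy}.
\end{proof}

\begin{prp}\label{low}
Let the initial values be as in Theorem \ref{main}{\rm(ii)}, and fix $N$. Then
$\Gamma^0$ is continuous from $S_N$ into some $\PP_R$. For any
$h^\e\in\mathcal A_N$,
\[
\big\|u^{\e,h^\e}_{u_0^\e}-\Gamma^0(h^\e)\big\|_{\V,T}\to0
\quad\text{in probability.}
\]
\end{prp}

\begin{proof}
By Lemma \ref{apriori}, $\Gamma^0(S_N)\subset\PP_R$ for some $R$. Let
$h_n\to h$ in $S_N$ and put $u_n=\Gamma^0(h_n)$. The equation gives
$\|u_n(t)-u_n(s)\|_{\X^*}\le C|t-s|^{1/2}$. By \eqref{interp}, Lemma \ref{reg}
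and the Arzel\`a--Ascoli theorem, $(u_n)$ is relatively compact in $\PP_R$.

Let $u$ be the limit of a subsequence, and test the equation against
$\phi\in\mathcal C$. The nonlinear term converges by \eqref{Bform}. The control
term converges because $(\wh G(u_n),\phi)_\V\to(\wh G(u),\phi)_\V$ strongly in
$L^2(0,T;\ell^2)$, and the remaining terms converge by (F). Uniqueness gives
$u=\Gamma^0(h)$, which proves the continuity.

For the last claim, regard $u^{\e,h^\e}_{u_0^\e}$ as a solution of the noiseless
controlled equation with error $\sigma=\sqrt\e\,\wh G(u^{\e,h^\e}_{u_0^\e})$. By
(G) and Lemma \ref{apriori}, Lemma \ref{stab}(a) applies along every sequence
$\e\to0$.
\end{proof}

The next result recovers the two missing derivatives. Define
\[
\Phi(v,b,h)(t)=e^{-\kappa t}K\mathcal T_t^b
 \Big(\Lambda v+\int_0^t(f^b+g^bh)ds\Big).
\]

\begin{prp}\label{lift}
Let $1\le p<\infty$, put $\bar p=p\vee2$, and assume {\rm(R$_{\bar p}$)}. Then
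$\Phi$ is continuous from $\W_p\times\PP_R\times S_N$ to $C([0,T];\W_p)$.
\end{prp}

\begin{proof}
For $g\in L^2(0,T;\ell^2(L^{\bar p}(D)))$, consider the operator
$J_gh=\int_0^\cdot gh\,ds$ from $L^2(0,T;\ell^2)$ to $C([0,T];L^{\bar p}(D))$.
Its norm is at most the norm of $g$. If $g$ is a step function with finitely
many nonzero components, then $J_g$ is compact by the Arzel\`a--Ascoli theorem.
Such $g$ are dense, so $J_g$ is always compact.

Let $(v_n,b_n,h_n)\to(v,b,h)$. By (C) and this compactness,
\[
J_{g^{b_n}}h_n-J_{g^b}h=J_{g^{b_n}-g^b}h_n+J_{g^b}(h_n-h)\to0.
\]
Using (C) for $f^{b_n}$ as well, we see that
$\Lambda v_n+\int_0^\cdot(f^{b_n}+g^{b_n}h_n)ds$ converges in $C([0,T];L^p(D))$
to the corresponding expression for $(v,b,h)$. By the joint continuity in
Lemma \ref{flow} and the compactness of $[0,T]$, the convergence remains uniform
in $t$ after we apply $\mathcal T_t^{b_n}$. Finally apply $K$.
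\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $h^\e\in\mathcal A_N$, and write $v^\e=u^{\e,h^\e}_{u_0^\e}$. Given $\delta>0$,
Lemma \ref{apriori} provides $R$ such that $\Gamma^0(S_N)\subset\PP_R$ and
$P(v^\e\notin\PP_R)\le\delta$ for all small $\e$. By (U), Proposition \ref{low}
then gives both conditions of Theorem \ref{BD} in $C([0,T];\V\cap W^{2,r})$.
This proves (ii).

For (i), the identity $u=\Psi(u)$ reads
\begin{align*}
\Gamma^0(h)&=\Phi(u_0,\Gamma^0(h),h),\\
v^\e(t)&=\Phi(u_0^\e,v^\e,h^\e)(t)
 +\sqrt\e\,e^{-\kappa t}K\mathcal T_t^{v^\e}\int_0^tg^{v^\e}dW.
\end{align*}
The first line, with Propositions \ref{low} and \ref{lift}, gives condition (b)
in $C([0,T];\W_p)$.

In the second line, stop the stochastic integral when $\|v^\e\|_\M$ exceeds
$R$. Since $\mathcal T_t^{v^\e}$ is an isometry, (C) and \eqref{bdg} show that,
on the event $\{v^\e\in\PP_R\}$, the $C([0,T];\W_p)$ norm of the last term has
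second moment at most $C_R\e$.

The set $\mathcal K=\{(u_0,\Gamma^0(h),h):h\in S_N\}$ is compact in
$\W_p\times\PP_R\times S_N$. As $\Phi$ is continuous, for each $\eta>0$ there is
$\eta'>0$ such that $\|\Phi(z)-\Phi(z')\|_{\W_p,T}<\eta$ whenever
$z\in\mathcal K$ and $z'$ is within distance $\eta'$ of $z$. Take
$z=(u_0,\Gamma^0(h^\e),h^\e)$ and $z'=(u_0^\e,v^\e,h^\e)$.
Proposition \ref{low} yields
\[
\limsup_{\e\to0}P\big(\|v^\e-\Gamma^0(h^\e)\|_{\W_p,T}>2\eta\big)\le\delta.
\]
Since $\delta$ and $\eta$ are arbitrary, condition (a) holds.
\end{proof}

\subsection{Proof of Theorem \ref{generic}}

We pass from stability at regular data to a residual set of data. Galeati
\cite{Gal} used this device for the deterministic Euler equations, following an
idea of P.-L.~Lions. For $v,w\in\M$ put
\[
d_N(v,w)=\sup\big\{E\big(1\wedge\|u_v^{\e,h}-u_w^{\e,h}\|_{\V,T}\big):\
 \e\in[0,1],\ h\in\mathcal A_N\big\}.
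\]
If $w\in\W$, $v_n\in\M$ and $v_n\to w$ in $\V$, then $d_N(v_n,w)\to0$ by
Lemmas \ref{stab}(b) and \ref{apriori}. So there is an open ball $B_{w,N}$ of
$\V$, centred at $w$, such that $d_N(v,w)\le1/N$ for $v\in B_{w,N}\cap\M$. The
set
\[
\mathbb G=\bigcap_{N\in\mathbb N}\ \bigcup_{w\in\W}B_{w,N}
\]
is a $G_\delta$, and it is dense because it contains $\W$.

Let $u_0\in\mathbb G$. Since $d_N$ increases with $N$, we have $d_N(v,v')\to0$
for each $N$ as $v,v'\in\M$ tend to $u_0$ in $\V$. Hence the limits
$u^{\e,h}_{u_0}$ exist, and, with the definition of $d_N$ extended to them,
$d_N(v,u_0)\to0$. They are finite energy solutions by \eqref{Bform}, (F) and
(G). For fixed $\e>0$, an almost surely convergent subsequence shows that
$u^{\e,0}_{u_0}$ is a measurable function of $W$. Identity \eqref{girs} passes to
the limit, because the law of the shifted Brownian motion is absolutely
continuous with respect to that of $W$.

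The map $h\mapsto u^{0,h}_{u_0}$ is a uniform limit of continuous maps on $S_N$.
This gives condition (b) of Theorem \ref{BD}. Now let $u_0^\e=u_0$, or let
$u_0^\e\in\M$ tend to $u_0$ in $\V$. For $h^\e\in\mathcal A_N$ and fixed $v\in\M$,
the triangle inequality and Proposition \ref{low} with datum $v$ give
\[
\limsup_{\e\to0}E\big(1\wedge
 \|u^{\e,h^\e}_{u_0^\e}-u^{0,h^\e}_{u_0}\|_{\V,T}\big)\le2d_N(v,u_0).
\]
Letting $v\to u_0$ we obtain condition (a). \qed

\subsection{Proof of Theorem \ref{counter}}

We place a radial vortex in a region where the fluid rotates rigidly. Such
superpositions of radial flows are familiar for the Euler equations; see
\cite{CF,EFR}. The force will detect the displacement of the vortex and speed
up the rotation. For a singular vortex this feedback is not Lipschitz in the
displacement.

Choose the origin and $0<a\le1/4$ so that $B(0,4a)\subset\OO$. Let
$Q=\chi(|x|)x^\perp\in\mathcal C$ be supported in $B(0,4a)$, with $\chi=1$ on
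$[0,3a]$. Put $Q_\alpha=Q-\alpha\Delta Q\in\mathcal C$, so that
$\wh{Q_\alpha}=Q$. By a \emph{vortex} we mean a field
$U=\beta(|x|)x^\perp\in\V$ with compact support in $B(0,a)$. We write
\[
z(\vartheta)=a(\cos\vartheta,\sin\vartheta),\qquad
U_\vartheta=U(\cdot-z(\vartheta)).
\]

\begin{lem}\label{explicit}
Let $U$ be a vortex, $\vartheta\in C^1[0,T]$ and
$u(t)=\dot\vartheta(t)Q+e^{-\kappa t}U_{\vartheta(t)}$. Then, when tested against
$\mathcal C$,
\[
u(t)-u(0)+\int_0^t\big(\kappa u+\wh B(u,u)\big)ds
=\big[\dot\vartheta+\kappa\vartheta\big]_0^t\;Q.
\]
\end{lem}

\begin{proof}
By radial mollification and \eqref{Bform}, we may assume that $U$ is smooth. The
function $q(Q)$ is radial, and it is constant near the support of
$U_\vartheta$. So $u\cdot\nabla q(Q)=0$. The function $q(U_\vartheta)$ is radial
about $z=z(\vartheta)$, and $Q=(x-z)^\perp+z^\perp$ on its support. Therefore
\[
u\cdot\nabla q(U_\vartheta)=\dot\vartheta\,z^\perp\cdot\nabla q(U_\vartheta)
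=-\partial_tq(U_\vartheta).
\]
It follows that
$(\partial_t+u\cdot\nabla+\kappa)q(u)=(\ddot\vartheta+\kappa\dot\vartheta)q(Q)$
in the sense of distributions. Multiply by $-\psi_\phi$, $\phi\in\mathcal C$, and
integrate. There are no boundary terms, since $u$ and $Q$ have compact support.
\end{proof}

\emph{Step 1. The datum and the coefficients.}
Let $\chi_0$ be smooth, equal to $1$ on $[0,a/2]$ and supported in $[0,a)$. Set
\[
U(x)=\chi_0(|x|)\frac{x^\perp}{|x|^2}\int_0^{|x|}r\log^6(1/r)\,dr,
\qquad u_0=U_0.
\]
Then $\omega=\curl U$ equals $\log^6(1/|x|)$ for $|x|\le a/2$, and
$|\nabla^jU|\le C|x|^{1-j}\log^6(1/|x|)$ on $B(0,a)$ for $j\le3$. Splitting the
integral at $|x|=2|y|$ gives, for small $y$,
\[
\|\nabla^2U(\cdot+y)-\nabla^2U\|_{L^1}\le C|y|\log^7(1/|y|).
\]
So $U$ is a vortex that belongs to $W^{s,1}$ for all $s<3$.

With $z_0=z(0)$, define
\[
\gamma(x)=\frac{\operatorname{sgn}(x_2)\,\mathbf 1_{\{|x-z_0|<a/4\}}}
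 {|x-z_0|\log(1/|x-z_0|)}\in L^2,\qquad
\lambda(u)=\int_\OO\gamma\,\curl u\,dx,
\]
and
\[
F(u)=-\kappa u+\lambda(u)Q_\alpha,\qquad G(u)=\lambda(u)Q_\alpha.
\]
These are bounded linear operators on $\V$, and
$\wh{F_\kappa}(u)=\wh G(u)=\lambda(u)Q$. Since $\gamma$ is odd in $x_2$, we have
$\lambda(Q)=0$ and $\lambda(V_0)=0$ for every vortex $V$. By
Lemma \ref{explicit} with $\vartheta=0$, the path $e^{-\kappa t}V_0$ is thus a
finite energy solution of \eqref{eq} for every $\e\ge0$. We take
$u^{(1)}=e^{-\kappa t}U_0$.

\emph{Step 2. The feedback.}
The function $m(\vartheta)=\lambda(U_\vartheta)$ is bounded and continuous. We
claim that there are $c>0$ and $0<\vartheta_*<e^{-4}$ such that
\begin{equation}\label{m}
m(\vartheta)\ge\underline m(\vartheta):=c\,\vartheta\log^4(1/\vartheta),
\qquad0<\vartheta\le\vartheta_*.
\end{equation}
Note that $\underline m$ is increasing on this interval.

Let $z=z(\vartheta)$, $\bar z=z(-\vartheta)$ and $d=a\sin\vartheta$. By
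reflection,
\[
m(\vartheta)=\int_{\{x_2>0\}}\gamma(x)
 \big(\omega(x-z)-\omega(x-\bar z)\big)dx.
\]
For small $\vartheta>0$ we have $|x-z|\le|x-\bar z|\le a/2$ wherever
$\gamma(x)>0$, so the integrand is nonnegative. On the disc $B(z,d/2)$ we have
$d/2\le|x-z_0|\le2d$ and $|x-\bar z|\ge3d/2$. There
$\gamma\ge1/(2d\log(2/d))$ and
\[
\omega(x-z)-\omega(x-\bar z)\ge\log^6\frac2d-\log^6\frac2{3d}
\ge6\log3\,\log^5\frac2{3d}.
\]
Integrating over this disc proves \eqref{m}.

\emph{Step 3. The second solution.}
Choose smooth vortices $U^n$ by radial mollification, so that $U^n\to U$ in $\V$
and in $W^{s,1}$ for all $s<3$, and so that
$m_n(\vartheta)=\lambda(U^n_\vartheta)$ satisfies $\sup|m_n-m|\le1/(nT^2)$. The
functions $m_n$ are smooth and uniformly bounded. Let $\vartheta_n$ solve
\begin{equation}\label{ode}
\vartheta_n(t)=\frac1n+\int_0^te^{-\kappa s}\int_0^sm_n(\vartheta_n(r))\,dr\,ds.
\end{equation}
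Then $\ddot\vartheta_n+\kappa\dot\vartheta_n=e^{-\kappa t}m_n(\vartheta_n)$. By
Lemma \ref{explicit}, $v_n=\dot\vartheta_nQ+e^{-\kappa t}U^n_{\vartheta_n}$ is
the solution for $\e=0$ and $h=0$ with datum $U^n_{1/n}$.

The sequence $(\vartheta_n)$ is bounded in $C^2[0,T]$, so a subsequence
converges in $C^1$ to some $\vartheta$. Along it, $v_n$ converges in
$C([0,T];\V)$ to
\[
u^{(2)}=\dot\vartheta Q+e^{-\kappa t}U_\vartheta.
\]
This is a finite energy solution with datum $u_0$, and it is continuous in
$W^{s,1}$ for $s<3$.

To see that $u^{(2)}\ne u^{(1)}$, let $\varphi(t)=\exp(-t^{-2})$. There is
$t_0\in(0,T]$ such that, on $(0,t_0]$ and for all large $n$, we have
$\varphi\le\vartheta_*$, $\vartheta_n\le\vartheta_*$ and
\[
(e^{\kappa t}\varphi')'\le Ct^{-6}\varphi\le ct^{-8}\varphi
=\underline m(\varphi).
\]
Suppose that $t\le t_0$ is the first time at which $\vartheta_n(t)=\varphi(t)$.
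Before that time
$m(\vartheta_n)\ge\underline m(\vartheta_n)\ge\underline m(\varphi)$. Then
\eqref{ode} gives $\vartheta_n(t)\ge\frac1{2n}+\varphi(t)$, a contradiction.
Hence $0<\varphi\le\vartheta\le\vartheta_*$ on $(0,t_0]$. On this interval
$\lambda(u^{(2)})=e^{-\kappa t}m(\vartheta)>0$, whereas $\lambda(u^{(1)})=0$.

Thus $\ell=\|u^{(1)}-u^{(2)}\|_{\V,T}>0$. The family $u^\e=u^{(1)}$ gives
probability zero to the open ball $A$ of radius $\ell/2$ about $u^{(2)}$. This
proves (i).

\emph{Step 4. Smooth data.}
Let $(n_j)$ be the subsequence chosen above. By Proposition \ref{low} there are
$\e_j$, decreasing strictly to $0$, such that the solution of \eqref{eq} with
$\e=\e_j$ and datum $U^{n_j}_{1/n_j}$ is within $1/j$ of $v_{n_j}$ in
$C([0,T];\V)$ with probability at least $1/2$. Define
\[
u_0^{\e_j}=U^{n_j}_{1/n_j},\qquad
u_0^\e=U^{n_j}_0\quad\text{for }\e_{j+1}<\e<\e_j.
\]
These data converge to $u_0$ as required. Suppose that their solutions satisfy
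the large deviation principle with some rate function $J$. The upper bound
along $(\e_j)$, applied to the closed ball of radius $\ell/3$ about $u^{(2)}$,
gives $\inf_AJ=0$. The lower bound then forces $P(u^\e\in A)>0$ for all small
$\e$. But for $\e_{j+1}<\e<\e_j$ we have $u^\e=e^{-\kappa t}U_0^{n_j}$ by Step 1.
This path tends to $u^{(1)}$, so it lies outside $A$ for large $j$. This
contradiction proves (ii). \qed

\begin{rem}\label{sharp}
Lemma \ref{explicit} also shows that the topologies in Theorem \ref{main} are
optimal. For $F(u)=-\kappa u$, $G=0$ and any vortex $U\in\M$, the path
$e^{-\kappa t}(Q+U_{\vartheta(t)})$ with $\dot\vartheta=e^{-\kappa t}$ is a
solution. It has the same regularity as $U$ at all times. So, for $1<p<\infty$,
the space $W^{3,p}$ in part (i) cannot be replaced by $W^{s,p}$ with $s>3$ or by
$W^{3,p'}$ with $p'>p$.

For $U=\nabla^\perp(a^2/4-|x|^2)_+^4$, the potential vorticity is bounded and
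has a moving jump. It is not continuous in time in $L^\infty$, so part (i) does
not extend to $p=\infty$. For $U=\nabla^\perp(\chi_0(|x|)|x|^2\log|x|)$, it has a
moving atom and $U\notin H^2$. So part (ii) extends neither to $r=2$ nor to the
norm of $\M$.

Finally, the asymptotics in $\W_p$ are not uniform over bounded sets of data.
Take $F(u)=-\kappa u$ and the additive noise $Q_\alpha\,dW_1$. Let $U^\e$ be a
smooth vortex supported in $B(0,\e)$ with $\|q(U^\e)\|_{L^p}=1$. The data
$U_0^\e=Kq(U_0^\e)$ are bounded in $\W_p$. The solution is given by
Lemma \ref{explicit} with $\dot\vartheta+\kappa\vartheta=\sqrt\e\,W_1$ and
$\vartheta(0)=0$. Since $\vartheta(T)/\sqrt\e$ is a fixed nondegenerate Gaussian
variable, $U^\e_{\vartheta(T)}$ and $U_0^\e$ have disjoint supports with
probability tending to one. Hence, with probability tending to one, $u^\e(T)$
is at $\W_p$ distance at least $e^{-\kappa T}/2$ from the noiseless solution with
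the same datum.
\end{rem}

\end{document}
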